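# Word equations of defect one: a bound on independent systems that does not depend on their length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nontrivial relation among $n$ words forces their rank down to at most $n-1$. We prove that any chain of further relations, each of which removes a solution of rank $n-1$, has fewer than $4n^2$ members. In particular, a strongly independent system of word equations in $n$ unknowns has fewer than $4n^2$ equations. For $n\ge4$, the previously known bounds grow with the lengths of the equations. The proof rests on a structure theorem for all solutions of rank $n-1$. As a second application, we extend the intersection theorem of Castiglione, Fici and Restivo to primitive sets of any size, and prove both of their conjectures in sharp form.

## 1. Introduction

Let $\Xi$ be a set of $n\ge2$ unknowns. An *equation* is a pair $(u,v)\in\Xi^*\times\Xi^*$. It is *nontrivial* if $u\ne v$, and a system is nontrivial if it contains a nontrivial equation. A morphism $h$ from $\Xi^*$ to a free monoid is a *solution* if $h(u)=h(v)$. We then also call $(u,v)$ a *relation* of $h$.

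The *rank* of a set $X$ of words is the least size of a set $B$ with $X\subseteq B^*$. The rank of $h$ is the rank of $h(\Xi)$. The defect theorem says that a morphism with a nontrivial relation has rank at most $n-1$.

Let $V(h)\subseteq\mathbb Q^\Xi$ be the span of the vectors $(|h(s)|_a)_{s\in\Xi}$, where $a$ runs over the letters. Its dimension is at most the rank of $h$.

### Previous results

A system is *independent* if each of its equations has a *witness*, that is, a morphism that fails this equation and solves all the others. Independent systems are finite [1, 8]. Whether their size is bounded by a function of $n$ is a central open problem, going back to Culik and Karhumäki [6]. The best lower bound is $\Omega(n^4)$ [11].

For general $n$, the known upper bounds concern solutions of the maximal rank $n-1$. Following [10], call a system *strongly independent* if every equation has a witness of rank $n-1$. (In [10] the condition is $\dim V(h)=n-1$. Our results cover that definition too.)

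- Saarela [17] bounded the size of such a system by a quadratic function of the **length of the equations**.
- Holub and Žemlička [10] improved this to a linear function of the length. They also showed that the common solutions of two strongly independent equations $E,E'$ give at most $|E|+|E'|$ hyperplanes $V(h)$. To my knowledge these are the best bounds for every $n\ge4$.
- For $n=3$, Nowotka and Saarela [15, 16] proved that an independent system has at most 18 equations. Their proof uses the Budkina–Markov classification of three-generator subsemigroups of free semigroups [3]. Hamai [9] recently found a strongly independent system of four equations in three unknowns, and announced that four is optimal for $n=3$.

### New results

We remove the dependence on length for every $n$.

**Theorem A.**

1. *Let $S_1\subset\dots\subset S_N$ be nontrivial systems in $n$ unknowns. Suppose that each $S_i$ with $i<N$ has a solution of rank $n-1$ that does not solve $S_{i+1}$. Then*
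$$N\le 4n^2-4n+3 .$$
*In particular, a strongly independent system has at most $4n^2-4n+3$ equations.*
2. *The solutions of a nontrivial system give either infinitely many hyperplanes $V(h)$ or fewer than $4n^2$.*

By the finiteness result of [10], the second alternative in part 2 holds for any two strongly independent equations.

The main tool is a structure theorem that plays the role of the Budkina–Markov classification for all $n$. Write $F(A)$ for the free group on $A$. Let $|A|=n-1$ and let $g:\Xi^*\to A^*$ be a morphism.

- $g$ has **type I$(x)$** if the $n-1$ words $g(s)$, $s\ne x$, form a basis of $F(A)$.
- $g$ has **type II$(x,y)$**, where $x\neq y$, if the $n-2$ words $g(s)$, $s\ne x,y$, together with some element $c$ form a basis of $F(A)$, and
$$g(x)\in Hc^pH,\qquad g(y)\in Hc^qH .$$
Here $H=\langle g(s):s\ne x,y\rangle$, and $p,q\ge2$ are coprime.

**Theorem B.** *Every morphism $h$ of rank $n-1$ with a nontrivial relation factors as $h=\iota\circ g$, where $\iota$ is an injective morphism of free monoids and $g$ has type I or II.*

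Since $\iota$ is injective, $h$ and $g$ have the same relations.

Castiglione, Fici and Restivo [4] call a finite set $X$ *primitive* if it is the basis of a submonoid that is maximal among those with at most $|X|$ generators. Write $\|X\|$ for the sum of the lengths of its words. For distinct primitive pairs $X,U$, they proved that $X^*\cap U^*$ is either trivial or $z^*$ for a primitive word $z$. They showed that this fails for larger sets (see also [5]).

They made two conjectures. The first is that $|z|<\|X\|+\|U\|$. The second is that a primitive word $w$ has at most one *bi-root* (a primitive pair $X$ with $w\in X^*$) satisfying $\|X\|<|w|/2$.

**Theorem C.**

1. *Let $X,U$ be disjoint primitive sets with $X^*\cap U^*\ne\{\varepsilon\}$, and let $n=|X|+|U|$. If $X\cup U$ has rank $n-1$, then $X^*\cap U^*=z^*$ for a primitive word $z$, and*
$$|z|\le\|X\|+\|U\|-(n-1).$$
2. *For any distinct primitive pairs with $X^*\cap U^*=z^*$, we have $|z|\le\|X\|+\|U\|-3$. A primitive word $w$ has at most one bi-root with $\|X\|<(|w|+3)/2$. Both bounds are sharp.*

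We do not settle the independence problem with witnesses of arbitrary rank. Nor do we claim that the bound in Theorem A is optimal. For $n=3$ it is weaker than that of [16].

The plan of classifying solutions and then reducing to equations in one variable is due to Nowotka and Saarela [15] for $n=3$, and we use their one-variable theorem [16]. The Fox derivatives below are a noncommutative form of Saarela's polynomials [17].

## 2. Tools

We use the following standard facts about free groups (see [14] for background).

- Any $k$ generators of a free group of rank $k$ form a basis.
- The centralizer of a nontrivial element is infinite cyclic.
- A free group has a total order invariant under left and right multiplication.
- If $f^k\in A^+$ for some $k\ge1$, then $f\in A^+$.

### 2.1 The Nielsen step

This step is classical [13, Ch. 9]. Let $h$ be nonerasing of rank $n-1$, with a relation whose sides begin with different unknowns. Exchanging the sides if necessary, write the relation as $(zu_1,mv_1)$, where $z,m\in\Xi$ and $h(m)$ is a prefix of $h(z)$.

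Let $\varphi$ send $z$ to $mz$ and fix the other unknowns. Then $h=h'\circ\varphi$, where $h'(z)=h(m)^{-1}h(z)$ and $h'$ agrees with $h$ elsewhere. The morphism $h'$ has the relation
$$(u',v')=(z\varphi(u_1),\ \varphi(v_1)),$$
which has the following property.

> $(*)$ The word $u'$ begins with $z$. Every other occurrence of $z$ in $u'$ or $v'$ is immediately preceded by $m$.

This relation is nontrivial and $h(\Xi)\subseteq h'(\Xi)^*$, so $h'$ also has rank $n-1$. The total length $\sum_s|h(s)|$ has decreased by $|h(m)|>0$.

### 2.2 Fox derivatives

For $y\in Y$, the Fox derivative $\partial_y:F(Y)\to\mathbb Z[F(Y)]$ is determined by $\partial_yy=1$, by $\partial_ys=0$ for $s\in Y\setminus\{y\}$, and by
$$\partial_y(ff')=\partial_yf+f\,\partial_yf'.$$
If $w$ is a reduced word, each occurrence of $y$ contributes to $\partial_yw$ the prefix preceding it. Each occurrence of $y^{-1}$ contributes minus the prefix ending with it. These prefixes are distinct.

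Let $Y=\Xi\setminus\{x\}$. For $w\in F(Y)$, let $e_w:F(\Xi)\to F(Y)$ fix $Y$ and send $x$ to $w$. Call $w$ a *group solution* of $(u,v)$ if $e_w(u)=e_w(v)$. For $s\in\Xi$ put
$$D_s=\sum_{rs\text{ a prefix of }u}e_w(r)\;-\sum_{rs\text{ a prefix of }v}e_w(r).$$
Differentiating $e_w(u)=e_w(v)$ shows that a group solution satisfies
$$D_y+D_x\,\partial_yw=0\qquad(y\in Y).\tag{1}$$

A morphism $g$ of type I$(x)$ equals $\theta\circ e_w$, where $\theta=g|_{F(Y)}$ is an isomorphism onto $F(A)$ and $w=\theta^{-1}(g(x))$. Thus $g$ solves an equation exactly when $w$ is a group solution of it.

**Lemma 1.** *Let $F$ be a free group, let $f\in F$, and let $D,P\in\mathbb Z[F]$ have supports $S\neq\emptyset$ and $Q$, with $|Q|\ge2$. If the support of $DP$ lies in $S\cup\{f\}$, then $Q$ lies in a cyclic subgroup.*

*Proof.* Take any left-invariant total order on $F$, and put $q_+=\max Q$ and $q_-=\min Q$. In any expression of $\max(SQ)$ as $sq$ with $s\in S$ and $q\in Q$, we must have $q=q_+$. So the expression is unique, and $\max(SQ)$ lies in the support of $DP$.

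If $q_+>1$, this element exceeds every element of $S$, so it equals $f$. Likewise, if $q_-<1$, then $\min(SQ)=f$. Since $|SQ|\ge2$, these cannot both happen. Hence no left-invariant order puts elements of $Q$ on both sides of $1$.

Choose $q\in Q\setminus\{1\}$, let $C$ be its centralizer, and fix a bi-invariant order $\prec$. We use a standard construction (compare [2]). Declare $a<b$ if $aqa^{-1}\prec bqb^{-1}$. If these conjugates are equal, then $a^{-1}b\in C$, and we decide by one of the two group orders on $C\cong\mathbb Z$.

This gives two left-invariant orders on $F$. They give opposite signs to $q$, and the same sign to each element outside $C$. By the previous conclusion, $Q\subseteq C$. ∎

### 2.3 Blocks in type II

Let $g$ have type II$(x,y)$. Put $Z=\Xi\setminus\{x,y\}$ and identify $H$ with $F(Z)$ through $g$. Call $x$ and $y$ *special*, with *weights* $p$ and $q$. Write
$$g(x)=\alpha_xc^p\beta_x,\qquad g(y)=\alpha_yc^q\beta_y,\qquad \alpha_x,\alpha_y,\beta_x,\beta_y\in H.$$
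By replacing $c$ with a conjugate under $H$, we may prescribe any one of these four coefficients.

Write a word as $u=u_0s_1u_1\cdots s_ku_k$, with each $s_i$ special and each $u_i\in Z^*$. If $e_i$ is the weight of $s_i$, then
$$g(u)=f_0c^{e_1}f_1\cdots c^{e_k}f_k,$$
where
$$f_0=u_0\alpha_{s_1},\qquad f_i=\beta_{s_i}u_i\alpha_{s_{i+1}}\ \ (0<i<k),\qquad f_k=\beta_{s_k}u_k .$$
For $k=0$ put $f_0=u$.

The occurrences $s_i,s_{i+1}$ form a *link* if $f_i=1$. A *block* is a maximal run of special letters joined by links, and its weight is the sum of their weights. The *separators* are $f_0$, $f_k$ and the remaining $f_i\ne1$.

All exponents of $c$ are positive. So uniqueness of normal forms in $H*\langle c\rangle$ gives the following criterion.

> $(**)$ We have $g(u)=g(v)$ if and only if $u$ and $v$ have the same sequence of separators and their corresponding blocks have equal weights.

The criterion holds for arbitrary positive integers $p,q$.

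**Lemma 2.** *Let $(u,v)$ be a nontrivial relation of $g$ whose sides have no common first letter.*

1. *Both sides contain special letters, and their first special letters differ.*
2. *The first block of each side has at least two letters.*
3. *Each of $x,y$ is the second letter of some link in $u$ or $v$.*

*If the sides have no common last letter, their last special letters also differ.*

*Proof.* If one side has no special letter, then neither has, and $u=v$. If the first special letters agree, equality of the first separators gives $u_0=v_0$, so $u$ and $v$ have the same first letter. This proves 1, and the final assertion is its mirror image.

Suppose one first block is the single letter $x$. The other contains $y$, so $p=ip+jq$ with $i\ge0$ and $j\ge1$. This forces $q\mid p$, which is false.

Suppose $y$ is never the second letter of a link. Then the two first blocks contain exactly one $y$ between them. Equality of their weights gives $p\mid q$, which is false.

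Exchanging $x$ and $y$ completes the proofs of 2 and 3. ∎

## 3. Proof of Theorem B

We use induction on $\sum_s|h(s)|$.

If $h(x)=\varepsilon$, then $h$ is injective on $(\Xi\setminus\{x\})^*$ by the defect theorem. Take $\iota$ to be this restriction and $g$ to be the deletion of $x$. Then $g$ has type I$(x)$.

Otherwise apply a Nielsen step, so that $h=h'\circ\varphi$. By induction $h'=\iota\circ g'$. Put $g=g'\circ\varphi$. Thus
$$g(z)=g'(m)g'(z),\qquad g(s)=g'(s)\quad(s\ne z).$$
We must show that $g$ has type I or II.

If $g'$ has type I$(z)$, so does $g$. This covers the case where $h'$ is erasing, because only $z$ can be erased.

So assume that $g'$ is nonerasing. Replace $(u',v')$ by its shortest pair of nonempty prefixes with equal images. Property $(*)$ persists. Now proper prefixes of $u'$ and $v'$ have equal images only if both are empty. In particular, the last letters of $u'$ and $v'$ differ.

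### Case 1: $g'$ has type I$(x)$

We may assume $z\ne x$. Put $Y=\Xi\setminus\{x\}$. If $m\ne x$, then $g(Y)$ is a Nielsen transform of the basis $g'(Y)$, so $g$ has type I$(x)$.

Suppose $m=x$. Identify $F(A)$ with $F(Y)$ through $g'$, put $w=g'(x)$, and form the elements $D_s$ for $(u',v')$.

No terms of $D_x$ cancel. This follows from the minimality of $(u',v')$ and the fact that $u'$ does not begin with $x$. Let $S$ be the support of $D_x$. By $(*)$, the support of $D_z$ lies in $\{1\}\cup Sw$. It contains $1$, since only the empty prefix has image $1$.

By (1), both $D_x$ and $\partial_zw$ are therefore nonzero, and
$$\operatorname{supp}\bigl(D_x\,(\partial_zw)\,w^{-1}\bigr)\subseteq S\cup\{w^{-1}\}.\tag{2}$$

Put $H=F(Y\setminus\{z\})$ and write $w$ in reduced form as
$$w=t_0z^{\epsilon_1}t_1\cdots z^{\epsilon_k}t_k,\qquad t_i\in H,\quad \epsilon_i=\pm1,\quad k\ge1.$$
If $k=1$, then $g'$ has type I$(z)$ and we are done.

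Let $k\ge2$, and let $\pi_1,\dots,\pi_k$ be the prefixes occurring in $\partial_zw$, in order. By (2) and Lemma 1, the elements $\pi_iw^{-1}$ lie in a cyclic group. Conjugating by $w$, we obtain a cyclic group $C$ that contains every $\pi_i^{-1}\pi_{i+1}$ and also $\pi_k^{-1}w$. We have:

| $(\epsilon_i,\epsilon_{i+1})$ | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|
| $\pi_i^{-1}\pi_{i+1}$ | $zt_i$ | $t_iz^{-1}$ | $zt_iz^{-1}$ | $t_i$ |

In the last two columns $t_i\ne1$. Moreover, $\pi_k^{-1}w$ is $zt_k$ if $\epsilon_k=1$, and is $t_k$ if $\epsilon_k=-1$.

*Suppose both signs occur.* Then $C$ has a nontrivial element whose exponent sum in $z$ is zero. So all elements of $C$ have this property. Hence the signs alternate and $\epsilon_k=-1$.

Nontrivial elements of $H$ and of $zHz^{-1}$ never commute. It follows that $k=2$ and $t_2=1$. Thus $w=t_0zt_1z^{-1}$ and $g(z)=wz=t_0zt_1$. So $g$ has type I$(x)$.

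*Suppose all signs agree.* Then the exponent sum in $z$ is injective on $C$.

- If the signs are positive, then $t_1=\dots=t_k$.
- If they are negative, then $t_1=\dots=t_{k-1}$ and $t_k=1$.

In both cases $w=t'c^e$, where $c=zt$, $t,t'\in H$ and $e=\pm k$. Therefore
$$g(x)=t'c^e,\qquad g(z)=wz=t'c^{e+1}t^{-1}.$$
If $e=-2$, then $g$ has type I$(x)$. Otherwise $g$ has type II$(x,z)$, after replacing $c$ by $c^{-1}$ if $e<0$.

### Case 2: $g'$ has type II$(x,y)$

Use the notation of §2.3 for $g'$. If $m\in Z$, then $g(Z)$ is again a basis of $H$, and the double cosets of the images of $x,y$ are unchanged. So $g$ has type II$(x,y)$.

By symmetry, it remains to treat $m=x$.

Suppose first that $z=y$. By Lemma 2(3) and $(*)$, some factor $xy$ is a link, so $\beta_x\alpha_y=1$. Then $g(y)=\alpha_xc^{p+q}\beta_y$, and $g$ has type II$(x,y)$.

Now suppose $z\in Z$. Normalize $\beta_x=1$, and put
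$$H_0=F(Z\setminus\{z\}),\qquad T=H_0\cup zH_0 .$$
By $(*)$, the segment in $Z^*$ following an $x$ lies in $T$, and the segment following a $y$ lies in $H_0$.

The last special letters of $u'$ and $v'$ differ. Equality of the last separators therefore gives $\beta_y\in T$.

Each special letter $s$ ends a link. So $\alpha_s^{-1}=\beta_{s'}r$ for some special letter $s'$ and a segment $r$ following it. Hence $\alpha_x^{-1},\alpha_y^{-1}\in T$.

Finally, the initial segments of $u'$ and $v'$ lie in $zH_0$ and $H_0$ respectively. Comparing the exponent sums in $z$ of the first separators shows that exactly one of $\alpha_x^{-1},\alpha_y^{-1}$ lies in $zH_0$. There are two possibilities.

*(a) $\alpha_x\in H_0$ and $\alpha_y\in H_0z^{-1}$.* Here $g(z)=\alpha_xc^pz$, so $Z\setminus\{z\}$, $g(z)$ and $c$ form a basis. Put $\bar H=\langle H_0,g(z)\rangle$. Then $z\in c^{-p}\bar H$, and hence
$$g(x)\in\bar Hc^p\bar H,\qquad g(y)\in\bar Hc^{p+q}\bar H\ \cup\ \bar Hc^q\bar H .$$
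So $g$ has type II$(x,y)$.

*(b) $\alpha_x\in H_0z^{-1}$ and $\alpha_y\in H_0$.* Here $g(x)\in H_0z^{-1}c^p$, so $Z\setminus\{z\}$, $g(x)$ and $c$ form a basis. Put $\bar H=\langle H_0,g(x)\rangle$. Then $z\in c^p\bar H$, and hence
$$g(z)=g(x)z\in\bar Hc^p\bar H,\qquad g(y)\in\bar Hc^q\bar H\ \cup\ \bar Hc^{p+q}\bar H .$$
So $g$ has type II$(z,y)$. ∎

## 4. Proof of Theorem A

Fix a nontrivial equation $E=(u,v)$. Cancel its longest common prefix, so that the sides have no common first letter.

Call two morphisms $\Xi^*\to A^*$ *equivalent* if their extensions to $F(\Xi)$ have the same kernel. Equivalent morphisms solve the same equations. Call a class of morphisms *$k$-rigid* if every equation solved by $k$ pairwise inequivalent members is solved by all members.

We cover the solutions of $E$ of types I and II by $O(n^2)$ rigid classes.

### 4.1 Type I

Fix $x$ and put $Y=\Xi\setminus\{x\}$. Different solutions of type I$(x)$ may assign unrelated words to $Y$. The next three lemmas let us give them the same values on $Y$ while keeping the value of $x$ a word.

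A *length function* is a homomorphism $L:F(Y)\to\mathbb R$ that is positive on $Y$.

**Lemma 3.** *Let $w,w'\in F(Y)$ be group solutions of $E$. If $L(w)=L(w')>0$ for some length function $L$, then $w$ and $w'$ have the same exponent sum in each letter.*

*Proof.* Map $\mathbb Z[F(Y)]$ to the integral domain $\mathbb Z[t^{\mathbb R}]$ by $f\mapsto t^{L(f)}$. The image $d_s$ of $D_s$ is the same for $w$ and $w'$.

If $s$ is the first letter of one side of $E$, then $d_s$ has constant term $\pm1$. So the $d_s$ are not all zero, and (1) forces $d_x\ne0$. By (1) again, $\partial_yw$ and $\partial_yw'$ have the same image for every $y\in Y$. Set $t=1$. ∎

**Lemma 4.** *Suppose a nontrivial equation in one variable $\mathsf X$, with constants in $A$, has a solution in $A^+$. Then every solution $w\in F(A)$ with total exponent sum $\ell>0$ lies in $A^+$.*

*Proof.* Cancel common prefixes and suffixes. Because there is a solution in $A^+$, both sides remain nonempty. One side begins with $\mathsf X$ and the other with a constant, and the same holds at the right end. Write the equation as
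$$\mathsf XU=v_0V,$$
where $v_0\in A^+$ and $V$ is empty or begins with $\mathsf X$.

In the Cayley tree of $F(A)$, let the *height* of the edge from $f$ to $fa$, $a\in A$, be the total exponent sum of $f$. Let $[f]$ be the signed sum of the edges on the path from $1$ to $f$, and let $[f]_k$ be its part of height $k$. We have $[ff']=[f]+f[f']$.

Substitute $w$ and expand both sides by this rule. Each constant contributes one edge, of nonnegative height. Each $\mathsf X$ contributes a translate of $[w]$, raised by the exponent sum of what precedes it. Only the initial $\mathsf X$ is raised by zero, and all the others are raised by at least one.

If the least height in $[w]$ were negative, the initial $\mathsf X$ alone would contribute at that height. This is impossible. The mirror argument at the right end shows that $[w]$ has no edge of height at least $\ell$.

For $0\le k<\ell$, comparison of the two sides at height $k$ now gives
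$$[w]_k=\begin{cases}[v_0]_k,&k<|v_0|,\\ v_0[w]_{k-|v_0|},&k\ge|v_0|.\end{cases}$$
(If $V$ is empty, then $|v_0|\ge\ell$ and only the first case occurs.) By induction, each $[w]_k$ is a single edge with coefficient $+1$. So the reduced word $w$ contains no inverse letter. ∎

For $y\in Y$, let $\mathcal C_{x,y}$ consist of the nonerasing solutions $g=\theta\circ e_w$ of $E$ of type I$(x)$ for which $w$ has positive exponent sum in $y$. Since $|g(x)|>0$, every nonerasing solution of type I$(x)$ belongs to some $\mathcal C_{x,y}$.

If $\theta:Y^*\to A^*$ is injective and $E'$ is an equation, let $\theta(E')$ be the one-variable equation obtained by applying $\theta$ to $Y$ and keeping $x$ as the variable. It is nontrivial when $E'$ is.

**Lemma 5.** *Let $g_i=\theta_i\circ e_{w_i}$, $1\le i\le k$, belong to $\mathcal C_{x,y}$. Then some $\theta\in\{\theta_1,\dots,\theta_k\}$ satisfies $\theta(w_i)\in A^+$ for all $i$.*

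*Proof.* Choose a length function $L_0$ that equals $1$ on $y$ and is so small on the other letters that every $L_0(w_i)$ is positive. Renumber so that $L_0(w_1)$ is least. Put $\theta=\theta_1$, and let $L_1$ be the length function with $L_1(s)=|\theta(s)|$ for $s\in Y$. Then $L_1(w_1)=|g_1(x)|>0$.

Suppose $L_1(w_i)<L_1(w_1)$ for some $i$. Then some convex combination $L$ of $L_0$ and $L_1$ satisfies $L(w_i)=L(w_1)>0$. Lemma 3 gives $L_1(w_i)=L_1(w_1)$, a contradiction.

Thus every $\theta(w_i)$ is a solution of $\theta(E)$ in $F(A)$ with positive exponent sum. Since $\theta(w_1)=g_1(x)\in A^+$, Lemma 4 applies. ∎

We use three published results on one-variable word equations with constants. All three are stated in [16].

- **(O1)** [16] An equation has at most three solutions or infinitely many.
- **(O2)** [12] If a nontrivial equation has infinitely many solutions, its solution set is $(\rho\sigma)^*\rho$ for some words $\rho,\sigma$ with $\rho\sigma$ primitive.
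- **(O3)** [7] If $\rho\sigma$ is primitive and an equation has two solutions in $(\rho\sigma)^+\rho$, then every word of this set is a solution.

In (O3), the word $\rho$ is then a solution too. To see this, read words as integers in a base $b$ in which all letters are distinct nonzero digits. After substituting $(\rho\sigma)^k\rho$, the value of each side is a fixed polynomial in $b^{k|\rho\sigma|}$. The two polynomials agree for all $k\ge1$, hence also for $k=0$.

**Proposition 6.** *The class $\mathcal C_{x,y}$ is $3$-rigid. A system solved by four pairwise inequivalent members has infinitely many hyperplanes $V(h)$.*

*Proof.* Take four pairwise inequivalent members. Their elements $w_1,\dots,w_4$ are distinct. By Lemma 5, the nontrivial equation $\theta(E)$ has four distinct solutions $\theta(w_i)\in A^+$. By (O1) and (O2), they lie in a set $(\rho\sigma)^*\rho$ with $\rho\sigma$ primitive.

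Suppose three of the four members solve an equation $E'$. Then $\theta(E')$ has at least two solutions in $(\rho\sigma)^+\rho$. By (O3) and the remark after it, every word in $(\rho\sigma)^*\rho$ solves $\theta(E')$. So the fourth member solves $E'$. This proves rigidity.

If all four solve a system, the same argument shows that the system is solved by every morphism $h_k$ given by
$$h_k|_Y=\theta,\qquad h_k(x)=(\rho\sigma)^k\rho .$$
The words $\theta(s)$, $s\in Y$, have linearly independent letter-count vectors. So each $V(h_k)$ is a hyperplane that projects injectively to $\mathbb Q^Y$. It contains the length vector $(|h_k(s)|)_s$. These length vectors differ from one another exactly in the coordinate $x$, so the hyperplanes are distinct. ∎

### 4.2 Type II

For each unordered pair $\{x,y\}$, let $\mathcal D_{x,y}$ be the class of solutions of $E$ of type II$(x,y)$.

**Proposition 7.** *The class $\mathcal D_{x,y}$ is $2$-rigid. A system solved by two inequivalent members has infinitely many hyperplanes $V(h)$.*

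*Proof.* Let $g\in\mathcal D_{x,y}$. By Lemma 2, after possibly exchanging $x$ and $y$,
$$u=u_0\,x\,u_1\,s\cdots,\qquad v=v_0\,y\,v_1\,s'\cdots,$$
where $u_0,u_1,v_0,v_1\in Z^*$ and $s,s'$ are special. On each side, the two displayed special letters form a link.

Normalize $\alpha_x=u_0^{-1}$. The first separators and the two links give
$$\alpha_x=u_0^{-1},\quad \alpha_y=v_0^{-1},\quad \beta_x=(u_1\alpha_s)^{-1},\quad \beta_y=(v_1\alpha_{s'})^{-1}.\tag{3}$$
These four elements of $F(Z)$ depend only on $E$ and $\{x,y\}$. So inequivalent members have different coprime pairs $(p,q)$, and such pairs are not proportional.

By (3), the blocks and separators of any equation $E'$ are the same for all members of the class. By $(**)$, the equation $E'$ amounts to a condition independent of $(p,q)$ together with homogeneous linear equations in $(p,q)$. If it holds for two nonproportional pairs, it holds for all positive pairs. This proves rigidity.

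For the second assertion, (3) gives
$$g(xu_1)=\alpha_xc^p\alpha_s^{-1},\qquad g(yv_1)=\alpha_yc^q\alpha_{s'}^{-1}.$$
Take the first word if $s=x$, the second if $s'=y$, and their product otherwise. We find that a positive power of $\alpha_xc\alpha_x^{-1}$ or of $\alpha_yc\alpha_y^{-1}$ lies in $A^+$. By symmetry we may assume that $d=\alpha_xc\alpha_x^{-1}\in A^+$.

Replacing $g(x)$ by $d^kg(x)$ gives a morphism into $A^*$ with the same coefficients and with exponents $(p+k,q)$. It therefore solves the system. The words $g(r)$, $r\in\Xi\setminus\{x\}$, have linearly independent letter-count vectors. As in Proposition 6, these morphisms give distinct hyperplanes. ∎

### 4.3 Counting

Let $g$ be an erasing solution of $E$ of type I or II, with $g(x)=\varepsilon$. Since $g(\Xi)$ generates $F(A)$, the other images form a basis. So $g$ is equivalent to the deletion of $x$. Deleting $x$ makes $E$ trivial, so $x$ is the first letter of $u$ or of $v$. Hence there are at most two inequivalent erasing solutions.

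The solutions of $E$ of types I and II are therefore covered by:

- $n(n-1)$ classes $\mathcal C_{x,y}$, each $3$-rigid;
- $\binom n2$ classes $\mathcal D_{x,y}$, each $2$-rigid;
- at most two equivalence classes of erasing solutions, each $1$-rigid.

*Proof of part 1.* Choose a nontrivial $E\in S_1$. In a $k$-rigid class, either every member solves $S_i$, or at most $k-1$ inequivalent members do. So, as $i$ increases, the set of members solving $S_i$ shrinks at most $k$ times.

By Theorem B, this set shrinks in at least one class at each step. Therefore
$$N-1\le3n(n-1)+2\binom n2+2=4n^2-4n+2 .$$
For equations $E_1,\dots,E_N$ of a strongly independent system, take $S_i=\{E_1,\dots,E_i\}$.

*Proof of part 2.* Choose a nontrivial $E$ in the system. If $h$ is a solution and $V(h)$ is a hyperplane, then $h$ has rank $n-1$. Write $h=\iota\circ g$ by Theorem B. Then $V(h)\subseteq V(g)$, so $V(h)=V(g)$.

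As $g$ maps $F(\Xi)$ onto $F(A)$, the space $V(g)$ consists of the homomorphisms $F(\Xi)\to\mathbb Q$ that vanish on $\ker g$. Thus equivalent morphisms give the same hyperplane.

If there are finitely many hyperplanes, Propositions 6 and 7 bound their number by
$$3n(n-1)+\binom n2+2<4n^2. \qquad ∎$$

## 5. Proof of Theorem C

**Lemma 8.** *Let $h$ have rank $n-1$ and a relation $(u,v)$ whose sides have no common first letter and no common last letter. If $uv^{-1}$ belongs to a basis of $F(\Xi)$, then*
$$|h(u)|\le\sum_{s\in\Xi}|h(s)|-(n-1).$$

*Proof.* We use induction on $\sum_s|h(s)|$. Put $r=uv^{-1}$, which is cyclically reduced.

Suppose $h(x)=\varepsilon$. Then $h$ is injective on $(\Xi\setminus\{x\})^*$, so $r$ lies in the normal closure of $x$. The quotients of $F(\Xi)$ by the normal closures of $r$ and of $x$ are both free of rank $n-1$. Hence these normal closures are equal.

By Magnus's theorem [14], elements of a free group with the same normal closure are conjugate up to inversion. So $r=x^{\pm1}$ and $|h(u)|=0$. The other $n-1$ images are nonempty, and the inequality follows.

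If $h$ is nonerasing, apply the Nielsen step to $(u,v)$. The new sides have no common first letter. They have no common last letter, since $\varphi$ preserves last letters. Also $u'v'^{-1}=m^{-1}\varphi(r)m$ belongs to a basis. Both sides of the desired inequality decrease by $|h(m)|$, so induction applies. ∎

*Proof of part 1.* Let $\Xi=\Xi_1\sqcup\Xi_2$, and let $h$ map $\Xi_1$ and $\Xi_2$ bijectively to $X$ and $U$.

The monoid generated by a primitive set is closed under taking roots [4]. So $X^*\cap U^*$ contains a primitive word
$$z=h(W_1)=h(W_2),\qquad W_i\in\Xi_i^+.$$
Write $h=\iota\circ g$ by Theorem B, and put $\zeta=g(W_1)=g(W_2)$. Since $z=\iota(\zeta)$ is primitive, $\zeta$ is not a proper power in $F(A)$.

Suppose $g$ has type II. By Lemma 2, each $\Xi_i$ contains exactly one special letter. Apply (3) to the equation $(W_1,W_2)$. It shows that all separators of $W_i$ lie in $F(Z\cap\Xi_i)$.

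Corresponding separators are equal, so they are all trivial. Hence each side has one block, and $\zeta=c^e$ with $e\ge2$. This is a contradiction.

So $g$ has type I$(x)$, say with $x\in\Xi_1$. Identify $F(A)$ with $G_1*G_2$, where $G_1=F(\Xi_1\setminus\{x\})$ and $G_2=F(\Xi_2)$. The subgroup $K=\langle g(\Xi_1)\rangle$ contains $G_1$. By the Kurosh subgroup theorem [14],
$$K=G_1*(K\cap G_2)*K'$$
for some subgroup $K'$.

The group $K$ has rank at most $|\Xi_1|$, the group $G_1$ has rank $|\Xi_1|-1$, and $1\ne\zeta\in K\cap G_2$. Thus $K'=1$ and $K\cap G_2$ is cyclic. Since $\zeta$ is not a proper power, $K\cap G_2=\langle\zeta\rangle$. It follows that $X^*\cap U^*=z^*$.

Moreover, $K=G_1*\langle\zeta\rangle$ has rank $|\Xi_1|$, so $g$ is injective on $F(\Xi_1)$. Therefore $W_1$ and $\Xi_1\setminus\{x\}$ generate $F(\Xi_1)$. Consequently $W_1W_2^{-1}$ and $\Xi\setminus\{x\}$ form a basis of $F(\Xi)$. Lemma 8 gives the bound on $|z|$.

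*Proof of part 2.* Let $X\ne U$ be primitive pairs with $X^*\cap U^*=z^*$. We may assume $z\ne\varepsilon$.

If $X$ and $U$ share a word, that word has length at least $|z|$. Then $\|X\|+\|U\|\ge2|z|+2\ge|z|+3$.

If they are disjoint, then $X\cup U$ has rank at most $3$ by the defect theorem. It has rank at least $3$, since otherwise maximality would give $X^*=U^*$. So part 1 applies with $n=4$.

Now suppose a primitive word $w$ has distinct bi-roots $X$ and $U$. By [4], $X^*\cap U^*=z^*$ for some word $z$, and so $w=z$. Hence $\|X\|+\|U\|\ge|w|+3$, and the two sizes cannot both be less than $(|w|+3)/2$.

For sharpness, take $w=a^kbc^k$ with $k\ge1$. The pairs $\{a,bc^k\}$ and $\{a^kb,c\}$ are distinct bi-roots of $w$, and each has size $k+2=(|w|+3)/2$. ∎
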